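\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title{Dense matching for generalised $\beta$-transformations with Salem slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\alpha(x)=\beta x+\alpha \pmod 1$. We prove that for every Salem number $\beta$, of any degree, the orbits of $0$ and $1$ meet for an open and dense set of $\alpha$. It follows that the parameters $\alpha$ for which $T_\alpha$ has a Markov partition are dense if and only if $\beta$ is a Pisot or a Salem number. The same numbers are characterised by the density of matching, and by the density of parameters with two periodic critical orbits.
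\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>1$ and consider the generalised $\beta$-transformations
\[
T_\alpha(x)=\beta x+\alpha \pmod 1, \qquad \alpha\in[0,1].
\]
Their dynamics is governed by two critical orbits, those of the one-sided limits $0^+$ and $0^-$ at the discontinuity. The map has a \emph{Markov partition} if both orbits are finite. It has \emph{matching} if $T_\alpha^n(0^+)=T_\alpha^n(0^-)$ for some $n$. Either property makes the invariant density a step function. A single parameter can be adjusted to make one critical orbit finite, but to control both orbits one needs a coincidence that comes from the arithmetic of $\beta$. In this paper we determine the slopes for which such coincidences are dense.

\vskip .2cm
Bruin, Carminati and Kalle \cite{BCK} proved that matching holds on an open dense set of full measure when $\beta$ is a quadratic Pisot number or the tribonacci number, and they conjectured this for all Pisot numbers. Bruin and Keszthelyi \cite{BK} approached the problem through dense critical orbits. Dajani and Huang \cite{DH} proved almost sure matching for the roots of $x^m=q(x^{m-1}+\dots+1)$. A related question is whether the associated subshift is of finite type. For $1<\beta<2$ and $0<\alpha<2-\beta$ this happens exactly when both critical orbits are periodic \cite{LSS}. Such parameters are dense if $\beta$ is allowed to vary \cite{LSSS}. For fixed $\beta$, see \cite{QSW} for multinacci slopes and \cite{SLD} for the relation with matching. The slopes for which density is obtained in these papers are all Pisot numbers, for which the difference of the two critical orbits takes only finitely many values.

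\vskip .2cm
A Salem number has Galois conjugates on the unit circle, and this finiteness is lost. Schmidt \cite{Sch} conjectured that all points of $\Q(\beta)$ nevertheless have finite $T_0$-orbits. This is open. Boyd \cite{Bo1} proved that the orbit of $1$ is finite in degree four, but his probabilistic model \cite{Bo2} predicts that it is often infinite from degree eight on; see also \cite{Th,AH}. Matching for Salem slopes, including Lehmer's number, was observed in \cite{BCK}, where the size of the matching set was left as an open problem. Our main result settles its topological size in every degree.

\begin{theorem}\label{t:salem}
Let $\beta$ be a Salem number. Then $T_\alpha$ has matching for all $\alpha$ in an open and dense subset of $[0,1]$. Equivalently, the set $A_\beta$ of parameters without matching is nowhere dense.
\end{theorem}

This is the difficult case of the following classification, which can be read as a counterpart of Schmidt's conjecture in parameter space.

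\begin{theorem}\label{t:class}
For a real number $\beta>1$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\beta$ is a Pisot number or a Salem number.
\item[(ii)] $T_\alpha$ has matching for an open and dense set of $\alpha$.
\item[(iii)] Both $0^+$ and $0^-$ are periodic under $T_\alpha$ for a dense set of $\alpha$.
\item[(iv)] $T_\alpha$ has a Markov partition for a dense set of $\alpha$.
\end{enumerate}
\end{theorem}

In particular, for every Salem number $\beta<2$ the subshift of $T_\alpha$ is of finite type for a dense set of $\alpha\in(0,2-\beta)$.

\vskip .2cm
The proof of Theorem~\ref{t:salem} studies pairs of orbits. In Section~\ref{s:salem} we show that the conjugates of their difference, at the places on the unit circle, form a martingale after a correction and a rotation. This gives a precise meaning, for pairs, to the random walk of \cite{Bo2,Th}. In Section~\ref{s:steer} we steer the martingale to within a bounded distance of any target. Matching requires an exact hit, and for this we consider a planar extension of $T_\alpha$. If it has positive area, then matching is forced (Section~\ref{s:ext}). If it has zero area, then a compactness argument produces a subgroup of finite index in $\Z[\beta]$ along which orbits merge densely (Section~\ref{s:dense}). The remaining slopes are treated in Section~\ref{s:other}.

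Several ideas are borrowed. Maximal families of orbits that never merge are modelled on the coincidence rank, as used by Barge \cite{Ba}. Lemma~\ref{l:finite} is close in spirit to the regulating periods of Ren and Shen \cite{RS}. Natural extensions built from Galois conjugates appear in \cite{KS}. The maximal overlap argument in Proposition~\ref{p:area} follows Schief \cite{Schief}, and Proposition~\ref{p:periods} uses the idea behind the theorem of Fine and Wilf \cite{FW}.

\section{The $\beta x+\alpha \pmod 1$ transformation}\label{s:prelim}

In this section $\beta>1$ is arbitrary. The letters $C$ and $c$ denote positive constants, which may depend on $\beta$ and $\alpha$ and may change from line to line. We regard $T=T_\alpha$ as a map of $[0,1)$ with digits $a(x)=\lfloor \beta x+\alpha\rfloor$, and $0^-$ as the left limit at $1$. With $c_n=(\beta^n-1)/(\beta-1)$ we have
\begin{equation}\label{q:iterate}
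T^nx=\beta^nx+c_n\alpha-\sum_{j<n}a(T^jx)\beta^{n-1-j}.
\end{equation}
The sum lies in a finite set $F_n\subset\Z[\beta]$ that does not depend on $x$ or $\alpha$. If $\alpha\notin\Q(\beta)$ and $u\in\Q(\beta)$, then the points $T^nu$, $n\ge1$, are distinct and lie outside $\Q(\beta)$. In particular, they are never $0$. We write
\[
\xi_n=T^n(0^+),\qquad D_n=T^n(0^-)-T^n(0^+)\in\Z[\beta].
\]

Let $\LL f(x)=\beta^{-1}\sum_{Ty=x}f(y)$ be the transfer operator on the space $BV$ of functions of bounded variation. We use the following classical facts. The spectrum of $\LL$ meets the unit circle only in roots of unity \cite{HK}. There is a unique invariant probability density $h$, and
\begin{equation}\label{q:cesaro}
\frac1n\sum_{j<n}\LL^jf\to h\int f \quad\text{in } BV, \text{ for every } f\in BV,
\end{equation}
see \cite{LY,Ho,HK}. The support $X$ of $h$ is a finite union of intervals, on which $h$ is bounded below by a positive constant \cite{LY,Ko}. Every interval contains a preimage of $0$, and $X$ is forward invariant, so $X$ contains an interval $(0,\eps)$.

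\subsection{Pairs of orbits}
Two points $x,y$ \emph{merge} if $T^nx=T^ny$ for some $n$. A \emph{state} is a pair $s=(I,d)$, where $I$ is an open interval, $d\in\R$, and $I$ and $I+d$ lie in $(0,1)$. We call $d$ its \emph{difference} and $|I|$ its \emph{length}. A \emph{branch} of order $n$ is a maximal open subinterval of $I$ on which the first $n$ digits of $x$ and of $x+d$ are constant. If $J$ is an open subinterval of such a branch, then $d_n=T^n(x+d)-T^nx$ is constant on $J$, and we call $(T^nJ,d_n)$ a \emph{descendant} of $s$ at time $n$. We write
\[
\kappa_n=d_n-\beta^nd\in\Z[\beta].
\]
Descendants at time $0$ are called \emph{substates}.

The state $(I,d)$ is \emph{dead} if $x$ and $x+d$ merge for no $x\in I$. It is \emph{good} if it has no dead substate. Both properties pass to descendants, and if $(T^nJ,d_n)$ is dead, then so is $(J,d)$. Since digits are right-continuous, the merging points of a good state contain an open dense subset of $I$. Hence goodness is transitive: if $(I,d)$ and $(I,e)$ are good, then so is $(I+d,e-d)$.

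Probabilities always refer to a point $x$ chosen uniformly in $I$. We let $(I_n,d_n)$ be the descendant given by the whole branch of order $n$ that contains $x$. The interval $I_n$ is defined in the same way for a single point and for three points $x,x+d,x+e$.

\begin{lemma}\label{l:growth}
There are $C,\eta>0$ and $\theta\in(0,1)$ with the following properties.
\begin{enumerate}
\item[(a)] An interval $I$ meets at most $C\beta^n(|I|+\theta^n)$ cylinders of order $n$.
\item[(b)] For at most three points, $\E(1/|I_n|)\le C(1+\theta^n/|I|)$. If $\theta^n\le|I|$, then $\Prob(|I_n|<2\eta)\le\frac18$.
\item[(c)] For a state, $\Prob(|I_j|<2\eta \text{ for all } 1\le j\le n)\le C\theta^n/|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ with $2k+1<\beta^k$. By \eqref{q:iterate} there is an $\eps>0$ such that an interval of length at most $\eps$ contains at most one zero of $T^j$, for each $j\le k$. So the number $N_n$ of cylinders in (a) satisfies $N_{n+k}\le(k+1)(N_n+\beta^n|I|/\eps)$, and (a) follows. Each branch contributes $\beta^{-n}/|I|$ to $\E(1/|I_n|)$, which gives (b) for small $\eta$. If $2\eta\le\eps$, then at most $C(2k+1)^j$ branches of order $jk$ have length less than $2\eta$ at all the times $k,2k,\dots,jk$. Each has probability at most $\beta^{-jk}/|I|$, which gives (c).
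\end{proof}

A state is \emph{long} if its length is at least $\eta$. The intervals $(j\eta/8,(j+1)\eta/8)\subset(0,1)$ are called \emph{grid intervals}. Part (a) also shows that
\begin{equation}\label{q:split}
\Prob(\text{the first $n$ digits of $x+d$ and $x+d+t$ are not the same})\le C\beta^n|t|/|I|.
\end{equation}

\subsection{Generic parameters}
Let $\alpha\notin\Q(\beta)$, let $S\subset\Q(\beta)\cap(0,1)$ be finite and let $\rho>0$. A time $n$ is \emph{$\rho$-free} for $S$ if
\[
\dist(T^ju,\{0,1\})\ge\rho\beta^{j-n}\qquad\text{for } u\in S\cup\{0^+,0^-\} \text{ and } 1\le j\le n.
\]
If $S$ is not mentioned, it is empty. At a free time, a change of the point can be produced by a change of the parameter.

\begin{lemma}\label{l:realise}
Let $n$ be $\rho$-free and $|x-\xi_n|<\rho$. Put $\eps=\beta^{-n}(x-\xi_n)$ and $\tilde\alpha=\alpha+(\beta-1)\eps$. If $Tx,\dots,T^kx$ are at distance more than $|\eps|$ from $\{0,1\}$, then
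\[
T_{\tilde\alpha}^{n+k}(0^+)=T^kx-\eps,
\]
and this orbit avoids $\{0,1\}$ at the times $1,\dots,n+k$. The same holds for $0^-$ with $x+D_n$ in place of $x$.
\end{lemma}

\begin{proof}
At time $j\le n$ both critical orbits are displaced by $(\beta^j-1)\eps$, which is too little to change a digit. At time $n$ they are at $x-\eps$ and $x+D_n-\eps$. Now use that $T_{\tilde\alpha}(y-\eps)=Ty-\eps$ whenever the right side lies in $(0,1)$.
\end{proof}

We call $\alpha$ \emph{approachable} if there are $\rho,c>0$ and infinitely many $\rho$-free times $n$ with the following property: for some $x$ with $|x-\xi_n|<\rho$ the points $x$ and $x+D_n$ merge, and until they have merged their iterates stay at distance at least $c$ from $\{0,1\}$. For large $n$, Lemma~\ref{l:realise} then gives a parameter $\tilde\alpha$ with matching, and the digits up to the matching time are constant near $\tilde\alpha$. So \emph{an approachable parameter is a limit of intervals on which matching holds}.

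\begin{lemma}\label{l:generic}
There is a residual set of parameters $\alpha\notin\Q(\beta)$, called \emph{generic}, such that:
\begin{enumerate}
\item[(a)] for every finite $S\subset\Q(\beta)\cap(0,1)$ there are $\rho>0$ and infinitely many $\rho$-free times for $S$;
\item[(b)] the orbit $(\xi_n)_{n\ge1}$ visits every open interval contained in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=\#S+2$ and fix $k$ with $\beta^k\ge2(rk+1)$. A parameter cylinder of order $n$ is a maximal open interval $J$ of parameters on which the first $n$ digits of our $r$ points are constant. On $J$ their $n$-th iterates are affine in $\alpha$ with slope $c_n$. By \eqref{q:iterate} there is an $\eps>0$ such that $J$ splits into at most $rk+1$ cylinders of order $n+k$ whenever $c_n|J|\le\eps$. The longest of these, $J'$, has $c_{n+k}|J'|\ge2c_n|J|$. So every parameter interval contains cylinders of arbitrarily high order with $c_n|J|>\eps$.

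By Baire's theorem, a residual set of $\alpha$ lies in the middle third of such a cylinder for infinitely many $n$. For these $n$ and $1\le j\le n$, the $j$-th iterates are at distance at least $c_j\eps/(3c_n)$ from $\{0,1\}$. Hence $n$ is $\rho$-free with $\rho=(1-\beta^{-1})\eps/3$. There are only countably many $S$.

(b) For an open interval $V$ with rational endpoints, let $O_V$ be the open set of parameters for which $(\xi_n)_{n\ge1}$ enters $V$ before it returns to $0$. We discard the nowhere dense sets $\partial O_V$. Let $\alpha$ satisfy (a) and let $V\subset X$. By \eqref{q:cesaro}, the points whose orbits enter $V$ without passing through $0$ are dense. Choose a finite $\rho/2$-dense set of them. Lemma~\ref{l:realise}, applied to these points at large free times, shows that $\alpha\in\overline{O_V}$. Hence $\alpha\in O_V$.
\end{proof}

\section{Salem numbers}\label{s:salem}

In Sections~\ref{s:salem}--\ref{s:dense}, $\beta$ is a Salem number with conjugates $\beta^{\pm1},\lambda_1^{\pm1},\dots,\lambda_m^{\pm1}$, where $m\ge1$ and $|\lambda_j|=1$. Note that $\beta$ is a unit. For $\gamma\in\Q(\beta)$ let $\gamma'$ be the conjugate given by $\beta\mapsto\beta^{-1}$, and let $\pi(\gamma)\in\C^m$ be the vector of conjugates given by $\beta\mapsto\lambda_j$. Thus $\pi(\beta\gamma)=U\pi(\gamma)$ for the isometry $U=\operatorname{diag}(\lambda_1,\dots,\lambda_m)$. We write $\langle\cdot,\cdot\rangle$ for the real inner product on $\C^m=\R^{2m}$. We need three standard facts.
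\begin{enumerate}
\item[(S1)] The vectors $(\gamma,\gamma',\pi(\gamma))$, $\gamma\in\Z[\beta]$, form a lattice in $\R^2\times\C^m$, and $|\gamma|\,|\gamma'|\,|\pi(\gamma)|^{2m}\ge1$ if $\gamma\neq0$.
\item[(S2)] No quotient of two distinct conjugates of $\beta$ is a root of unity.
\item[(S3)] The set $\{\gamma\in\Z[\beta]:|\gamma'|\le1\}$ is dense in $\R$.
\end{enumerate}
For (S2), apply an automorphism that sends one of the two conjugates to $\beta$. For (S3), Minkowski's theorem gives $\gamma\ne0$ with $|\gamma|,|\gamma'|\le\eps^2$. Multiply it by a power of $\beta$ so that $\eps/\beta<|\gamma|\le\eps$, and take the multiples $k\gamma$ with $|k|\le\eps^{-2}$.

Put $B=\beta(\beta+1)/(\beta-1)$. Every descendant satisfies $|\kappa_n'|\le B$ and $|\pi(\kappa_n)|\le Cn$. For $d\in\Z[\beta]$, the condition $|d'|\le2B$ passes to descendants. It also holds for every $D_n$.

\subsection{A martingale}
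By (S2), $\lambda_j-\LL$ is invertible on $BV$. For an interval $I\subset[0,1]$ define
\[
\Psi(I)=\Big(\int a\cdot(\lambda_j-\LL)^{-1}1_I\Big)_{j=1}^m\in\C^m,\qquad b(I)=\frac{\Psi(I)}{|I|},\qquad \Psi(t)=\Psi((0,t)).
\]
We have $(\lambda-\LL)^{-1}=\sum_{j<n}\lambda^{-j-1}\LL^j+\lambda^{-n}(\lambda-\LL)^{-1}\LL^n$, and Lemma~\ref{l:growth}(a) gives $\|\LL^n1_I\|_{BV}\le C(|I|+\theta^n)$. Taking $\theta^n\approx|I|$ we find
\begin{equation}\label{q:log}
|b(I)|\le C\big(1+\log(1/|I|)\big).
\end{equation}
In particular, $t\mapsto\Psi(t)$ is continuous. If $J$ lies in a cylinder of order $n$ and $x\in J$, the same identity gives
\begin{equation}\label{q:selfsim}
b(J)=\sum_{j<n}a(T^jx)\,\pi(\beta^{-j-1})+U^{-n}b(T^nJ).
\end{equation}

For a state $s=(I,d)$ put $\Phi_s(t)=\Psi(t)-\Psi(t+d)$, and let $\sigma(s)=b(I)-b(I+d)$ be the slope of the chord of $\Phi_s$ over $I$. The \emph{position} of a descendant $s^*=(T^nJ,d_n)$ of $s$ is the vector
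\begin{equation}\label{q:position}
\sigma(J,d)=U^{-n}\big(\pi(\kappa_n)+\sigma(s^*)\big).
\end{equation}
The equality follows from \eqref{q:selfsim}. If a descendant of $s^*$ has position $Z$ relative to $s^*$, then its position relative to $s$ is $\sigma(J,d)+U^{-n}(Z-\sigma(s^*))$.

Let $Z_n$ be the position of $(I_n,d_n)$. It is the slope of $\Phi_s$ over the branch containing $x$, so $(Z_n)$ is a martingale with $Z_0=\sigma(s)$. By \eqref{q:log} and Lemma~\ref{l:growth}(b), $\|Z_n\|_2\le C(n+1)$, with $C$ uniform over states whose length is bounded below. Hence optional stopping applies to every stopping time with an exponential tail.

For a unit vector $v$, let $\dev(s,v)$ be the uniform distance on $I$ from $\langle v,\Phi_s\rangle$ to the set of affine functions. It is continuous in $(s,v)$. At the endpoints of the branches of order $n$, which are $\beta^{-n}$-dense, $\langle v,\Phi_s\rangle$ differs from its chord by at most $\E|\langle v,Z_n-Z_0\rangle|$. Therefore
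\begin{equation}\label{q:dev}
\E|\langle v,Z_n-Z_0\rangle|\ge\dev(s,v)-o(1)\qquad(n\to\infty),
\end{equation}
uniformly in $v$ and in states of length at least $\eta/8$.

\subsection{Degenerate states}
A state $s$ is \emph{degenerate} if $\dev(s,v)=0$ for some unit vector $v$. It is \emph{flat} if this holds for all $v$, that is, if $\Phi_s$ is affine. By \eqref{q:position} both properties pass to descendants, with $v$ replaced by $U^nv$. Let $\D_\ell$ be the set of differences of degenerate states of length at least $\ell$, and put $\D=\D_{\eta/8}$.

\begin{lemma}\label{l:rough}
For every interval $I$ and every $v\ne0$, the numbers $\langle v,b(J)\rangle$, $J\subset I$, are unbounded.
\end{lemma}

\begin{proof}
Fix a large $p$. Draw an arrow $G\to G'$ between grid intervals for each subinterval of $G$ that $T^p$ maps onto $G'$ with constant digits. By Lemma~\ref{l:growth}(b), at least two arrows leave each vertex. Passing to a terminal component of this graph, we find a grid interval $G$ with two properties. First, some $J\subset I$ is mapped onto $G$ by an iterate $T^n$. Second, $G$ has two disjoint subintervals $G_0$ and $G_1=G_0+\gamma$ that are mapped onto $G$ by the same iterate $T^q$. In all cases the digits are constant, and $0\ne\gamma\in\Z[\beta]$.

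For $\omega\in\{0,1\}^k$ let $J_\omega$ be the interval of those $x\in J$ with $T^{n+iq}x\in G_{\omega_i}$ for $0\le i<k$. By \eqref{q:selfsim},
\[
b(J_\omega)=b(J_{0\cdots0})+\sum_{i<k}\omega_i\,U^{-n-iq}\pi(\gamma).
\]
By (S2), the bounded sequence $\langle v,U^{-n-iq}\pi(\gamma)\rangle$ has mean square $\frac12\sum_j|v_j|^2|\pi(\gamma)_j|^2>0$. So it is not absolutely summable, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:finite}
For every $\ell>0$, the set $\D_\ell$ is a finite subset of $\Q(\beta)$.
\end{lemma}

\begin{proof}
Suppose that $\D_\ell$ is infinite. Then there are an interval $I$ and convergent sequences of distinct numbers $e_i$ and of unit vectors $v_i$ with $\dev((I,e_i),v_i)=0$. Fix a small $\eps>0$ and choose $n=n_i$ with $\beta^n|e_{i+1}-e_i|\in[\eps,\beta\eps)$. By \eqref{q:split} and Lemma~\ref{l:growth}(b), for large $i$ the three points $x$, $x+e_i$, $x+e_{i+1}$ have a branch of order $n$ with $|I_n|\ge\eta$ on which the last two have the same digits. On $I_n$ we thus have two degenerate states. Their differences are $\beta^n|e_{i+1}-e_i|$ apart, and their directions are $U^nv_i$ and $U^nv_{i+1}$.

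Let $i\to\infty$ along a subsequence. The two directions have the same limit $v$. Subtracting, we find that $\langle v,\Psi(t+\tau)-\Psi(t)\rangle$ is affine on an interval of length $\eta$, for some $\tau$ with $\eps\le|\tau|\le\beta\eps$. The same holds for the multiples of $\tau$, on correspondingly shorter intervals. Now let $\eps\to0$. We obtain a unit vector $v$ and an interval on which $\langle v,\Psi(t+\tau)-\Psi(t)\rangle$ is affine for all small $\tau$. So the continuous function $\langle v,\Psi\rangle$ is a polynomial of degree at most two there. This contradicts Lemma~\ref{l:rough}.

A degenerate state has long descendants at all large times, and their differences lie in the finite set $\D$. Hence $(\beta^n-\beta^k)d\in\Z[\beta]$ for some $n\ne k$, and $d\in\Q(\beta)$.
\end{proof}

\subsection{Flat states that are dead}
Most of the proof takes place under the following hypothesis on $\alpha$:
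\begin{equation}\tag{H}
\text{no state is both flat and dead.}
\end{equation}
We first dispose of the case in which it fails.

\begin{prop}\label{p:flatdead}
If $\alpha$ is generic and (H) fails, then $\alpha$ is approachable.
\end{prop}

\begin{proof}
We say that points $x+e_1,\dots,x+e_k$, with $e_1=0$ and $x$ ranging over an interval $I$, form a \emph{clique} if every two of them define a flat and dead state. Then $e_i\in\Q(\beta)$. By Lemma~\ref{l:growth}(b), for large $n$ and some $x$ at least half of the numbers $T^n(x+e_i)-T^nx$ lie in $\D$. These numbers are distinct, so $k$ is bounded. Take a clique with $k$ maximal. By assumption $k\ge2$.

Choose $p\in I$ and $j\ge1$ with $T^jp=0$, and put $u_i=T^j(p+e_i)$ for $2\le i\le k$. Then $u_i\in\Q(\beta)$, and $u_i\ne0$ because the states are dead. Since $\alpha\notin\Q(\beta)$, no earlier iterate of $p$ or of $p+e_i$ is $0$. So the images of the two sides of $p$ are two cliques,
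\[
t,\ u_2+t,\dots,u_k+t\quad(0<t<\eps)\qquad\text{and}\qquad 1+t,\ u_2+t,\dots,u_k+t\quad(-\eps<t<0).
\]
Let $n$ be a large $\rho$-free time for $S=\{u_2,\dots,u_k\}$, and put $f_i=T^nu_i-\xi_n$. Then
\begin{align*}
x,\ x+f_2,\dots,x+f_k&\quad\text{is a clique for } x\in(\xi_n,\xi_n+\rho),\\
x+D_n,\ x+f_2,\dots,x+f_k&\quad\text{is a clique for } x\in(\xi_n-\rho,\xi_n).
\end{align*}
In particular $f_i$ and $f_i-D_n$ lie in the finite set $\D_\rho$. Choose infinitely many such times $n$ with the same $f_2,\dots,f_k$, the same $D_n=D$, and all $\xi_n$ in one interval of length $\rho/2$. Two of them satisfy $\xi_n<\xi_{n'}$, and both cliques exist on $H=(\xi_n,\xi_{n'})$.

Since $k\ge2$, the state $(H,D)$ is flat. It is not dead, because $k$ is maximal. So we can fix $x\in H$ such that $x$ and $x+D$ merge and their orbits avoid $0$. This $x$ is within $\rho$ of $\xi_n$ for all the chosen times.
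\end{proof}

\section{Steering a pair of orbits}\label{s:steer}

Throughout this section we assume (H).

\begin{lemma}\label{l:bounded}
If the long descendants of $s=(I,d)$ have only finitely many differences, then $s$ is flat and $d\in\Z[\beta]$. In particular, every degenerate state is flat and $\D\subset\Z[\beta]$. Moreover, a non-flat state with $d\in\Z[\beta]$ has long descendants with $|\pi(d_n)|$ arbitrarily large.
\end{lemma}

\begin{proof}
As in Lemma~\ref{l:finite}, $d\in\Q(\beta)$. So \eqref{q:position} reads
\begin{equation}\label{q:absolute}
Z_n+\pi(d)=U^{-n}\big(\pi(d_n)+\sigma(I_n,d_n)\big).
\end{equation}
Hence $Z_n$ is bounded at the times when $I_n$ is long. By Lemma~\ref{l:growth}(c) and optional stopping, the whole martingale is bounded, so it converges in $L^1$.

Every long descendant has a substate $(G,e)$ with $G$ a grid interval, and only finitely many such substates occur. If none of them were flat, then \eqref{q:dev} and Lemma~\ref{l:growth}(b) would give $\ell$ and $c$ with $\E|Z_{n+\ell}-Z_n|\ge c$ for all large $n$. This is impossible. So $s$ has a flat descendant, and by (H) it is not dead. The same applies to all substates of $s$, so $s$ is good.

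The finitely many states $(G,e)$ are therefore good. Thus from every long descendant the orbits merge within a bounded time with probability at least $c$. It follows that they merge almost surely. Then $d\in\Z[\beta]$ and $Z_n\to-\pi(d)$ almost surely. So the bounded martingale is constant, which means that $\Phi_s$ is affine. The other assertions follow from Lemma~\ref{l:finite} and (S1).
\end{proof}

A \emph{chain} from $s$ is a sequence $s=s_0,s_1,\dots,s_n$ in which each state is a descendant of the previous one at time $1$. It is \emph{$C$-tame} if each $s_j=(J,e)$ with $j\ge1$ has length at least $1/C$, and $J$ and $J+e$ are at distance at least $1/C$ from $\{0,1\}$. Its \emph{displacement} is the position of $s_n$ minus $\sigma(s)$.

\begin{lemma}\label{l:move}
There is a $C$ with the following property. For every long state $s=(I,d)$ with $d\notin\D$ and every unit vector $v$, there is a $C$-tame chain from $s$ to a long state such that $|\pi(\kappa_j)|\le C$ along the chain and the displacement $\Delta$ satisfies $\langle v,\Delta\rangle\ge1/C$.
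\end{lemma}

\begin{proof}
{\bf Step 1.} Suppose that a state of length at least $\eta/8$ satisfies $\E|\langle v,Z_\ell-Z_0\rangle|\ge c_0$. We claim that there is a tame chain from it to a long state with $\langle v,\Delta\rangle\ge c_0/8$, whose duration and tameness constant are bounded in terms of $\ell$ and $c_0$.

Let $\tau$ be the first time $n\ge\ell$ with $|I_n|\ge2\eta$. By Lemma~\ref{l:growth} it has an exponential tail. The variable $Y=\langle v,Z_\tau-Z_0\rangle$ has mean zero and $\E|Y|\ge c_0$, so $\E Y^+\ge c_0/2$. The event $\tau>\ell'$ contributes at most $c_0/4$ if $\ell'$ is large. Hence some branch has $\tau\le\ell'$ and $Y\ge c_0/4$. Remove a small fixed length from both ends of its image $I_\tau$. This changes $Y$ by at most $c_0/8$ and makes the chain tame.

{\bf Step 2.} Let $\mathcal S$ be the finite set of flat states $(G,e)$ such that $G$ is a grid interval and the closures of $G$ and $G+e$ lie in $(0,1)$. Fix a small $\delta_1>0$. By compactness there is a $c_*>0$ such that $\dev(s,v)\ge c_*$ for all $v$ and all long states with $\dist(d,\D)\ge\delta_1$.

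Let $(G,e)\in\mathcal S$, let $t\neq0$ be sufficiently small, and choose $n$ with $\beta^n|t|\in[\delta_1,\beta\delta_1)$. By \eqref{q:split} and Lemma~\ref{l:growth}(b), the following event has probability at least $\frac12$: the first $n$ digits of $x+e$ and $x+e+t$ agree, and both $(G,e)$ and $(G,e+t)$ are long at time $n$. On this event the difference of the second state at time $n$ lies in $\D+\beta^nt$. Since $\delta_1$ is small, it is at distance at least $\delta_1$ from $\D$. By \eqref{q:dev} there is a fixed $\ell_1$ such that the martingale of $(G,e+t)$ satisfies $\E|\langle v,Z_{n+\ell_1}-Z_n\rangle|\ge c_*/4$, and hence
\begin{equation}\label{q:exit}
\E|\langle v,Z_{n+\ell_1}-Z_0\rangle|\ge c_*/8\qquad\text{for all unit vectors } v.
\end{equation}
The point is that the right side does not depend on $t$.

{\bf Step 3.} Fix a large $\ell_0$. For each member of $\mathcal S$ choose a descendant in $\mathcal S$ at time $\ell_0$, whose closure lies inside the image of a branch. Let $\delta>0$ be very small. By compactness and Lemma~\ref{l:bounded} there is a $c_{**}>0$ such that a long state with $\dev(s,v)<c_{**}$ is within $\delta$ of a flat long state, both in its endpoints and in its difference.

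If $\dev(s,v)\ge c_{**}$, we conclude by \eqref{q:dev} and Step 1. Otherwise $s$ is within $\delta$ of a flat state $(I^0,e)$, and $d=e+t$ with $0<|t|<\delta$. Choose a grid interval $G$ with closure in $I\cap I^0$. Starting from $(G,e+t)$, follow the digits of the chosen descendants of $(G,e)$. Each block of $\ell_0$ steps multiplies $t$ by $\beta^{\ell_0}$. Stop at the first state $(G^*,e^*+t^*)$ with $|t^*|\ge\delta$.

This chain may last arbitrarily long. But it is uniformly tame, and $\pi(\kappa_j)$ is uniformly bounded along it, because it has the same digits as a chain that returns to $\mathcal S$ every $\ell_0$ steps. The displacement from $(I^0,e)$ to $(G^*,e^*)$ is zero, by flatness. By \eqref{q:position} and the continuity of $\sigma$, the displacement of our chain is smaller than $c_*/128$ if $\delta$ is small enough. Finally, \eqref{q:exit} holds for $(G^*,e^*+t^*)$ with $n$ bounded in terms of $\delta$. So Step 1 extends the chain and gains at least $c_*/64$ in the required direction.
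\end{proof}

\begin{prop}\label{p:steer}
There is a $C$ with the following properties.
\begin{enumerate}
\item[(a)] Let $s$ be a non-flat state and $R>0$. For all sufficiently large $n$ and all $z\in\C^m$ with $|z|\le R$, the state $s$ has a descendant at time $n$ with length at least $1/C$ and $|\pi(\kappa_n)-z|\le C$.
\item[(b)] From every long state with $d\in\Z[\beta]$ there is a $C$-tame chain to a long state with $|\pi(d_n)|\le C$.
\end{enumerate}
\end{prop}

\begin{proof}
Call the chains of Lemma~\ref{l:move} \emph{moves}. There is a $C_1\ge1$ such that a move changes the position by at most $C_1$, and by at least $1/C_1$ in a direction of our choice. Suppose that we always move towards a target $\zeta$. If the distance to $\zeta$ is at least $C_1^3$, then its square decreases by at least $C_1^2$. So we come within $C_1^3+C_1$ of $\zeta$ and stay there. Using a sequence of nearby targets, we can follow any curve up to a bounded error.

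This procedure can only be interrupted when $d_n\in\D$. By Lemma~\ref{l:bounded} and \eqref{q:absolute}, that requires $d\in\Z[\beta]$ and a position within a bounded distance of $-\pi(d)$. Taking $\zeta=-\pi(d)$ proves (b).

For (a), first pass to a long descendant. If $d\in\Z[\beta]$, use Lemma~\ref{l:bounded} to choose it with position far from $-\pi(d)$. The complement of a ball in $\C^m$ is path connected, and a target too close to $-\pi(d)$ can be replaced by one at a bounded distance from it. So for every $\zeta$ there is an infinite chain which, from some time on, has length at least $1/C$ and satisfies $|U^{-n}\pi(\kappa_n)-\zeta|\le C$. Apply this to a finite $1$-dense set of targets in the ball of radius $R$. Given $n$ and $z$, use the target nearest to $U^{-n}z$.
\end{proof}

\section{A planar extension}\label{s:ext}

This section does not use (H). The map
\[
\hat T(x,y)=\big(Tx,\ \beta^{-1}y-a(x)\big)
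\]
preserves area on each of its finitely many pieces, and it maps $W=[0,1)\times[-B,B]$ into itself. Put $W_n=\hat T^nW$ and $\Omega=\bigcap_nW_n$, so that $\hat T\Omega=\Omega$. We write $|\cdot|$ for area as well as length. Let $M_n(w)$ be the number of preimages of $w$ under $\hat T^n$ in $X\times[-B,B]$. Finally, let $g(\gamma)$ be the measure of the set of $x$ for which $x$ and $x+\gamma$ lie in $[0,1)$ and merge.

\begin{lemma}\label{l:null}
If $|\Omega|=0$, then $\sum g(\gamma)=\infty$, where the sum is over $\gamma\in\Z[\beta]$ with $|\gamma'|\le2B$.
\end{lemma}

\begin{proof}
We have $\int M_n=2B|X|$ and $|W_n|\to0$. By the Cauchy--Schwarz inequality, $\int M_n^2\to\infty$. Two points with the same image under $\hat T^n$ differ by a vector $(\gamma,\gamma')$ with $\gamma\in\Z[\beta]$. Hence
\[
\int M_n^2=\int_{X\times[-B,B]}M_n\circ\hat T^n\le2B\sum_{|\gamma'|\le2B}g(\gamma). \qedhere
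\]
\end{proof}

\begin{prop}\label{p:area}
If $\alpha$ is generic and $|\Omega|>0$, then $T_\alpha$ has matching.
\end{prop}

\begin{proof}
The map $\hat T:\Omega\to\Omega$ is onto and preserves area locally, so it is injective almost everywhere. Thus area on $\Omega$ is invariant, and the fibres satisfy $|\Omega_x|=|\Omega|\,h(x)$ for almost every $x$.

{\bf $\Omega$ contains a rectangle.} For almost every $(x,y)$, each preimage counted by $M_n(x,y)$ gives a subset of $\Omega_x$ of measure at least $c\beta^{-n}$ within distance $2B\beta^{-n}$ of $y$, namely the image of the fibre through that preimage. These subsets are essentially disjoint. So the functions $M_n$ are essentially bounded, uniformly in $n$. Let $M$ be the largest value that one of them, say $M_n$, takes on a set of positive area. Then $M_n=M$ on an open rectangle $Q=Q_1\times Q_2$.

The set of $w\in X\times[-B,B]$ with $\hat T^kw\notin\Omega$ has area at most $M|W_k\setminus\Omega|$, which tends to $0$. So for almost every $w\in Q$ there are $k$ and $w^*\in\Omega$ with $\hat T^kw=\hat T^kw^*$. If $w^*\ne w$, then $M_{n+k}(\hat T^kw)\ge M_n(w)+M_n(w^*)$. Since $M_n\ge1$ almost everywhere on $\Omega$, this can happen only for a null set of $w$. Hence $Q\subset\Omega$ up to a null set.

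Follow a typical point of $Q$ backwards in $\Omega$ for a large number $k$ of steps. Since $\hat T^k$ contracts fibres by $\beta^{-k}$, we obtain an open interval $V\subset X$ with $\hat T^k(V\times[-B,B])\subset Q$. By Lemma~\ref{l:generic}(b), the orbit of $0$ visits $V$. So there is an $N\ge1$ with
\begin{equation}\label{q:inside}
\hat T^N(\{0\}\times[-B,B])\subset Q.
\end{equation}

{\bf Continuity of the fibres.} Let $f_n(x)\in L^1(\R)$ be the indicator function of the fibre of $W_n$ over $x$. Then $f_n$ is a step function of $x$, and its jumps lie on the two critical orbits. The norms $\varphi_n(x)=\|f_n(x)\|_1$ decrease with $n$ and satisfy $\varphi_{n+1}\le\LL\varphi_n$. Hence, almost everywhere,
\[
|\Omega|\,h\le\varphi_{n+k}\le\frac1n\sum_{j<n}\LL^j\varphi_k .
\]
By \eqref{q:cesaro} the right side tends uniformly to $|W_k|\,h$. So, outside a null set, $f_n$ converges uniformly to $f(x)=1_{\Omega_x}$. It follows that $f$ has essential one-sided limits everywhere, and that these agree off the critical orbits. Moreover $\|f(0^+)\|_1=|\Omega|\,h(0^+)>0$.

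{\bf Matching.} For almost every $x$, the function $f(x)$ is the sum of the images under $\hat T^N$ of the functions $f(u)$, $u\in T^{-N}x$. We compare the two one-sided limits of this identity at $x=\xi_N$. By \eqref{q:iterate}, every one-sided preimage $u\in[0,1]$ of $\xi_N$ under $T^N$ lies in $\Z[\beta]$. If $0<u<1$, then $u$ is not on a critical orbit and is not a preimage of $0$, because $\alpha\notin\Q(\beta)$. So $u$ contributes equally on both sides. The point $u=0$ contributes only on the right, and by \eqref{q:inside} its contribution is a non-zero function supported in $Q_2$. On the other hand $\xi_N\in Q_1$, so both limits of $f$ are equal to $1$ on $Q_2$. Hence $u=1$ must contribute on the left. This means that $T^N(0^-)=\xi_N$.
\end{proof}

\section{Density of matching}\label{s:dense}

Until the proof of Theorem~\ref{t:salem} at the end of this section, we assume (H) and $|\Omega|=0$. Our first aim is to find a good state that is not flat. We begin with states that are nearly good.

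\begin{lemma}\label{l:safe}
There is a $\delta>0$ such that for every $\eps>0$ there is a long state $(I,d)$ with $d\in\Z[\beta]$, $|d'|\le2B$ and $\dist(d,\D)\ge\delta$ that has no dead substate of length $\eps$.
\end{lemma}

\begin{proof}
If $d\notin\D$, define the \emph{depth} $k\in\R$ of the state by $\dist(d,\D)=\beta^{-k}$. Consider a long state of large depth $k$, and write $d=e+t$ with $e\in\D$ and $|t|=\beta^{-k}$. With probability at least $1-C\theta^{k/2}$, it is long again at a time $1\le n\le k/2$. Then $d_n=e_n+\beta^nt$, where $e_n=\beta^ne+\kappa_n\in\Z[\beta]$ satisfies $|e_n'|\le C$ and $|\pi(e_n)|\le Ck$. If $e_n\in\D$, the new depth is $k-n$. Otherwise (S1) gives $\dist(d_n,\D)\ge ck^{-2m}-\beta^{-k/2}$. In both cases the depth drops by at least $1$. Summing the failure probabilities, we find a $\delta>0$ with the following property: from a long state of depth $k$, with probability at least $\frac12$, a long state with $\dist(d_n,\D)\ge\delta$ is reached within $k^2$ steps.

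Suppose that the lemma fails for this $\delta$ and some $\eps$. Then every long state with $d\in\Z[\beta]$, $|d'|\le2B$ and $\dist(d,\D)\ge\delta$ becomes dead within a bounded time with probability at least $\eps/2$.

Let $\gamma\in\Z[\beta]\cap(-1,1)$ with $|\gamma'|\le2B$ and $r=|\pi(\gamma)|$ large. Put $p=2m+1$ and $I=(0,1)\cap(-\gamma,1-\gamma)$. We claim that $g(\gamma)\le Cr^{-p}$. For this we may assume that $|I|\ge r^{-p}$. For $n\le cr$ we have $r/2\le|\pi(d_n)|\le2r$. So the orbits have not yet merged, and by (S1) the depth is at most $C\log r$. By Lemma~\ref{l:growth}(b), the probability that $|I_n|<r^{-3p}$ for one of these $n$ is at most $Cr^{-p}$.

Divide the times $n\le cr$ into blocks of length $C(\log r)^2$. Suppose that $|I_n|\ge r^{-3p}$ at the start of a block. By Lemma~\ref{l:growth}(c) and the two previous paragraphs, the state is dead at the end of the block with conditional probability at least $\eps/8$. Hence
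\[
g(\gamma)\le Cr^{-p}+(1-\eps/8)^{cr/(\log r)^2},
\]
which proves the claim. By (S1) there are $O(r^{2m})$ such $\gamma$ with $|\pi(\gamma)|\le r$. So $\sum g(\gamma)<\infty$, contrary to Lemma~\ref{l:null}.
\end{proof}

\subsection{Separated families}
Two states are \emph{joinable} if they have a common descendant at the same time. A \emph{separated family} is a finite set of non-flat states whose differences are congruent modulo $\Z[\beta]$, and no two of which are joinable.

The size of a separated family is bounded. Indeed, let its differences lie in $d+\Z[\beta]$. By Proposition~\ref{p:steer}(a), at a large time $n$ each member has a descendant of length at least $1/C$ with difference $\beta^nd+\kappa\in(-1,1)$, where $|\pi(\kappa)|\le C$ and $|\kappa'|\le2B$. By (S1) the number of such $\kappa$ is bounded independently of $d$ and $n$. Descendants with the same $\kappa$ must have disjoint intervals. Let $K$ be the maximal size of a separated family. By Lemma~\ref{l:finite}, $K\ge1$.

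Joinability is an open condition, in the following sense. Suppose that $(G,t)$ and $(H,t+\gamma)$ have a common descendant $(J,e)$ at time $n$, and let $J'$ be an interval with closure in $J$. If $t^*$ is close to $t$, then
\begin{equation}\label{q:open}
\big(J',\,e+\beta^n(t^*-t)\big)\ \text{ is a common descendant of } (G,t^*) \text{ and } (H,t^*+\gamma),
\end{equation}
provided that these are states. This allows us to move a separated family from one class modulo $\Z[\beta]$ to another.

\begin{lemma}\label{l:limit}
Let $s_1,\dots,s_k$ be a separated family with differences in $d+\Z[\beta]$. There is an increasing function $N$ with the following property. Suppose that $t_i=\beta^{n_i}d+\nu_i$ converges to $t$, where $\nu_i\in\Z[\beta]$, $\sup_i|\nu_i'|<\infty$ and $n_i\ge N(|\pi(\nu_i)|)$. Then there are intervals $H_j$ and numbers $\gamma_j\in\Z[\beta]$ such that
\begin{enumerate}
\item[(a)] for all $i$ in a subsequence and all $j$, the state $(H_j,t_i+\gamma_j)$ is a descendant of $s_j$ at time $n_i$;
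\item[(b)] the states $(H_j,t+\gamma_j)$, $1\le j\le k$, form a separated family.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the constant of Proposition~\ref{p:steer}, and let $\ell=1/(2C)$. Fix $\#\D_\ell+1$ points $z_r\in\C^m$ at mutual distances greater than $2C$. If $N$ is large enough, then for all $i,j,r$ the state $s_j$ has a descendant at time $n_i$ with length at least $2\ell$ and difference $t_i+\gamma_{ijr}$, where $\gamma_{ijr}\in\Z[\beta]$ and $|\pi(\gamma_{ijr})-z_r|\le C$. The numbers $\gamma_{ijr}$ and $\gamma_{ijr}'$ are bounded. By (S1) we can pass to a subsequence along which $\gamma_{ijr}=\gamma_{jr}$ does not depend on $i$, and the corresponding intervals contain a fixed interval $H_{jr}$ of length $\ell$.

For fixed $j$ the numbers $\gamma_{jr}$ are distinct, so we can choose $r$ with $t+\gamma_{jr}\notin\D_\ell$. Put $H_j=H_{jr}$ and $\gamma_j=\gamma_{jr}$. Then (a) holds, and the states in (b) are not flat. By \eqref{q:open}, no two of them are joinable.
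\end{proof}

\begin{prop}\label{p:good}
There is a good state that is not flat.
\end{prop}

\begin{proof}
We first find a separated family of size $K$ with differences in $\Z[\beta]$. Take any separated family of size $K$, and let $d$ be the difference of one of its members. By Proposition~\ref{p:steer}(a), for all large $n$ there is a $\kappa\in\Z[\beta]$ with $|\beta^nd+\kappa|<1$, $|\kappa'|\le B$ and $|\pi(\kappa)|\le C$. By (S3), for each $i$ we can add to $\kappa$ an element of a finite set, depending only on $i$, to obtain $\nu$ with $|\beta^nd+\nu|<1/i$ and $|\nu'|\le B+1$. Then $|\pi(\nu)|$ is bounded in terms of $i$, while $n$ can be as large as we like. So Lemma~\ref{l:limit} applies with $t=0$ and gives the required family.

Suppose that none of its members is good. Replace each member by a dead substate. By (H) these are not flat. So we have a separated family $s_1,\dots,s_K$ of dead states with differences in $\Z[\beta]$.

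Apply Lemma~\ref{l:safe} with $\eps=1/i$, and pass to a subsequence. We obtain a grid interval $G$ and numbers $t_i\in\Z[\beta]$ with $|t_i'|\le2B$ and $t_i\to t\notin\D$, such that $(G,t_i)$ has no dead substate of length $1/i$. Now apply Lemma~\ref{l:limit} to $s_1,\dots,s_K$, with $d=0$ and $\nu_i=t_i$. It gives a separated family $(H_j,t+\gamma_j)$, $1\le j\le K$, such that the states $(H_j,t_i+\gamma_j)$ are dead.

The state $(G,t)$ is not flat, because $t\notin\D$. By the maximality of $K$, it is joinable with some $(H_j,t+\gamma_j)$, say at time $n$. By \eqref{q:open}, for large $i$ the state $(G,t_i)$ has a dead descendant at time $n$ on a fixed interval $J'$. So it has a dead substate of length $\beta^{-n}|J'|$. This is a contradiction.
\end{proof}

\subsection{A dense group of good differences}

\begin{prop}\label{p:periods}
There are $q\in\N$ and an open interval $H$ such that $(H\cap(H-\gamma),\gamma)$ is good for every $\gamma\in q\Z[\beta]$ with $|\gamma|<|H|$.
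\end{prop}

\begin{proof}
The difference of a good state lies in $\Z[\beta]$. By Propositions~\ref{p:good} and \ref{p:steer}(a), for every $z\in\Z^{2m}\subset\C^m$ there is a good state $(I_z,d_z)$ with
\[
|I_z|\ge1/C,\qquad |d_z'|\le 2B,\qquad |\pi(d_z)-z|\le C.
\]
Let $\eps=1/(20C)$. Divide $\Z^{2m}$ into finitely many classes, so that within each class the numbers $d_z$ and the left endpoints of the $I_z$ vary by at most $\eps$.

Suppose that the differences $d_z-d_{z^*}$ within one class generate a subgroup of infinite index in $\Z[\beta]$. Then the trace of $\zeta d_z$ is constant on this class, for some non-zero $\zeta\in\Q(\beta)$. Since $d_z$ and $d_z'$ are bounded and $\pi(\zeta)\ne0$, the class lies within a bounded distance of a real hyperplane. Finitely many such sets cannot cover $\Z^{2m}$. So there is a class, with a member $z_0$, for which the numbers $\gamma_z=d_z-d_{z_0}$ generate a group that contains $q\Z[\beta]$ for some $q$.

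The intervals $I_z$ of this class contain a common interval $I$ of length $10\eps$. Put $H_1=I+d_{z_0}$. By transitivity, all the states $(H_1,\gamma_z)$ are good. Let $H$ be obtained from $H_1$ by removing length $2\eps$ at both ends. Every $\gamma\in q\Z[\beta]$ is a sum of terms $\pm\gamma_z$. These have size at most $\eps$, so they can be ordered in such a way that all partial sums lie within $\eps$ of the segment from $0$ to $\gamma$. The proposition follows by transitivity.
\end{proof}

\begin{prop}\label{p:null}
If $\alpha$ is generic, (H) holds and $|\Omega|=0$, then $\alpha$ is approachable.
\end{prop}

\begin{proof}
Fix $q$ and $H$ as in Proposition~\ref{p:periods}. Call a point \emph{regular} if it has a neighbourhood with the property stated there, for this $q$. Since $\beta$ is a unit, if $x$ is regular and $Tx\ne0$, then $Tx$ is regular. By \eqref{q:cesaro}, the regular points therefore include an open interval in $X$. By Lemma~\ref{l:generic}(b), some $\xi_k$ with $k\ge1$ is regular.

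Choose $p\in H$ and a minimal $j\ge1$ with $T^jp=0$, and let $\gamma\in q\Z[\beta]$ be positive and very small. Then $u=T^j(p+\gamma)=\beta^j\gamma$ is regular. Its orbit avoids $0$, so $u_k=T^ku$ is regular as well. The difference $\gamma$ is good on a two-sided neighbourhood of $p$. Applying $T^{j+k}$ to the two sides, we see that for small $\eps$ the pairs
\[
(\xi_k+t,\ u_k+t),\quad 0<t<\eps,\qquad\text{and}\qquad(\xi_k+D_k+t,\ u_k+t),\quad -\eps<t<0,
\]
define good states. Choose a very small $\gamma_1\in q\Z[\beta]\cap(0,\eps)$. For $-\gamma_1<t<0$, every two consecutive points in the list
\[
\xi_k+t,\qquad \xi_k+t+\gamma_1,\qquad u_k+t+\gamma_1,\qquad u_k+t,\qquad \xi_k+D_k+t
\]
define a good state. Hence $((\xi_k-\gamma_1,\xi_k),D_k)$ is good.

If $n$ is a large $\rho$-free time, then $((\xi_n-\rho,\xi_n),D_n)$ is a descendant of this state, so it is good. By Lemma~\ref{l:growth}(b), it has a branch of bounded order with image of length at least $2\eta$. The middle half of this image gives a uniformly tame chain to a long state. Proposition~\ref{p:steer}(b) continues the chain to a long state whose difference lies in a fixed finite set, by (S1). This last state is good. So it contains one of finitely many good states on grid intervals. In each of those, fix a merging pair of points whose orbits avoid $0$. Pulling this pair back along the chain shows that $\alpha$ is approachable.
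\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:salem}]
Let $\alpha$ be generic. If $|\Omega|>0$, then $T_\alpha$ has matching by Proposition~\ref{p:area}. Since $\alpha\notin\Q(\beta)$, matching persists in a neighbourhood of $\alpha$. If $|\Omega|=0$, then $\alpha$ is approachable, by Proposition~\ref{p:flatdead} if (H) fails and by Proposition~\ref{p:null} if it holds. So every generic parameter lies in the closure of the interior of the matching set. Generic parameters are dense.
\end{proof}

\section{Other slopes}\label{s:other}

\begin{proof}[Proof of Theorem~\ref{t:class}]
{\bf (i)$\Rightarrow$(ii).} For Salem numbers this is Theorem~\ref{t:salem}. Let $\beta$ be a Pisot number. All other conjugates contract, so there is a finite set $F$ such that $T^n(x+d)-T^nx\in F$ for every $d\in\Z[\beta]$ and all $n\ge n(d)$. We repeat the proof of Proposition~\ref{p:flatdead}, now calling $x+e_1,\dots,x+e_k$ a clique if $e_i\in\Z[\beta]$ and every two of the points define a dead state. The set $F$ bounds $k$, and for large $n$ it contains the numbers $f_i$ and $D_n$. The state $(H,D)$ is not dead, by the maximality of $k$; here $k=1$ is allowed. So every generic parameter is approachable.

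{\bf (ii)$\Rightarrow$(iii)$\Rightarrow$(iv).} By (ii), every parameter interval contains a matching parameter outside $\Q(\beta)$. So it contains an interval $J$ on which, for some $n$, the critical orbits avoid $\{0,1\}$ at the times $1,\dots,n$ and $D_n=0$. The slope $c_N$ of $\alpha\mapsto\xi_N$ tends to infinity. So there is a least $N>n$ such that $\xi_N=0$ for some $\alpha\in J$. For this parameter $T^N(0^+)=0^+$ and $T^N(0^-)=0^-$. This proves (iii), which clearly implies (iv).

{\bf (iv)$\Rightarrow$(i).} We have $D_0=1$ and $D_{n+1}=\beta D_n-k_n$, with bounded integers $k_n=k_n(\alpha)$. If $T_\alpha$ has a Markov partition, then $D_n$ takes finitely many values, so $\beta$ is an algebraic integer. Let $z$ be a conjugate of $\beta$ with $|z|>1$. We must show that $z=\beta$. At a Markov parameter the corresponding conjugates of the $D_n$ are bounded, and hence
\begin{equation}\label{q:knead}
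1-\sum_{n\ge0}k_n(\alpha)z^{-n-1}=0.
\end{equation}
The left side is continuous at every $\alpha\notin\Q(\beta)$. By (iv), equation \eqref{q:knead} holds for all these $\alpha$.

Extend $a_\alpha(x)=\lfloor\beta x+\alpha\rfloor$ and $T_\alpha$ to all $x\in\R$, and put
\[
\psi_\alpha(x)=\sum_{j\ge0}z^{-j-1}a_\alpha(T_\alpha^jx).
\]
Fix $x_0\notin\Q(\beta)$, and let $x(\alpha)=x_0-\alpha/(\beta-1)$ for $\alpha\in[0,1]$. While the digits do not change, all the points $T_\alpha^jx(\alpha)$ move with the same speed $-1/(\beta-1)$. Let $N_n$ be the number of parameter intervals on which the first $n$ digits of $x(\alpha)$ are constant. As in Lemma~\ref{l:growth}, for every $k$ there is an $\eps_k>0$ with $N_{n+k}\le(k+1)(N_n+1/\eps_k)$. So $N_n$ grows subexponentially.

At a parameter where these digits change, some $T_\alpha^jx(\alpha)$ with $1\le j\le n$ passes from $0^+$ to $0^-$. Since $x_0\notin\Q(\beta)$, this parameter is not in $\Q(\beta)$, and $j$ is unique. The $n$-th partial sum of $\psi_\alpha(x(\alpha))$ then jumps by
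\[
-z^{-j}\Big(1-\sum_{i<n-j}k_i(\alpha)z^{-i-1}\Big)=O(|z|^{-n}),
\]
by \eqref{q:knead}. As $N_n|z|^{-n}\to0$, we conclude that $\psi_0(x(0))=\psi_1(x(1))$. Since $T_1=T_0$ and $a_1=a_0+1$, this says that
\[
\psi_0(x_0)-\psi_0\Big(x_0-\frac1{\beta-1}\Big)=\frac1{z-1}\qquad\text{for all } x_0\notin\Q(\beta).
\]
On the other hand, $\psi_0(x)=\beta x/z+O(1)$ on $\R$. Comparing the growth rates gives $\beta/z=(\beta-1)/(z-1)$, that is, $z=\beta$.
\end{proof}

\section{Final remarks}

Theorem~\ref{t:salem} is a topological statement. The proof steers the critical orbits along specially chosen branches, and it gives no information on the Lebesgue measure of $A_\beta$. It is also not effective, because Lemma~\ref{l:finite} and Proposition~\ref{p:good} rest on compactness. An upper bound for the smallest matching time in a given parameter interval would be interesting, already for Lehmer's number.

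The Markov parameters of Theorem~\ref{t:class} all lie in $\Q(\beta)$. The argument finds them inside matching intervals, starting from parameters outside $\Q(\beta)$. It does not decide whether a prescribed parameter, such as $\alpha=0$, is Markov, so Schmidt's conjecture itself remains open. Theorem~\ref{t:class} does show that if the orbit of $1$ is infinite for some Salem number, as Boyd's model predicts, then an arbitrarily small translation of the map makes both critical orbits periodic without changing the slope.

\end{document}
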